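# A one-page proof that the contact process under heavy-tailed renewals has critical value zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Marchetti, Mountford and Vares proved that the renewal contact process on $\mathbb Z^d$ has critical value zero when the interarrival law $\mu$ has a heavy tail and satisfies two regularity conditions. We prove their theorem by a single first-moment estimate, with no regularity assumption. The only hypothesis is $\sum_n 1/(2^n\mu(2^n,\infty))<\infty$, which allows tails as light as $(\log t)^{1+\delta}/t$.

## 1. Introduction

### The model

Let $\mu$ be a probability measure on $[0,\infty)$ with $\mu\{0\}<1$, and put $\bar F(t)=\mu(t,\infty)$. Each site $x\in\mathbb Z^d$ has a set of recovery *marks*
$$R_x=\{T_{x,1}+\dots+T_{x,n}:n\ge1\},$$
where the $T_{x,i}$ have law $\mu$. Each ordered pair of neighbours $(x,y)$ has a Poisson process $N_{x,y}$ of *arrows*, of rate $\lambda>0$. All the $T_{x,i}$ and $N_{x,y}$ are independent.

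A *path* from $(x,s)$ to $(y,t)$ consists of times $s=t_0<\dots<t_k=t$ and successively adjacent sites $x=x_0,\dots,x_{k-1}=y$ such that
$$R_{x_i}\cap[t_i,t_{i+1}]=\emptyset\quad(0\le i<k),\qquad t_i\in N_{x_{i-1},x_i}\quad(0<i<k).$$
Paths can be concatenated and truncated. The infection *survives* if there are paths from $(0,0)$ reaching arbitrarily large times. The critical value is
$$\lambda_c=\inf\{\lambda>0:P(\text{survival})>0\}.$$

### Previous results

The main theorem of Fontes, Marchetti, Mountford and Vares [1, Theorem 1] states that $\lambda_c=0$ if there are $M_1,M_2>1$ and $\epsilon_1,\epsilon_2,\epsilon_3>0$ such that, for all large $t$ and $r$:

- **(A)** $\epsilon_1\int_{[0,t]}s\,\mu(ds)<t\,\mu(t,M_1t)$;
- **(B)** $\epsilon_2\,\mu[M_2^r,M_2^{r+1}]\le\mu[M_2^{r+1},M_2^{r+2}]$;
- **(C)** $t^{-(1-\epsilon_3)}\le\bar F(t)\le t^{-\epsilon_3}$.

Fontes, Mountford, Ungaretti and Vares [2] observed that the upper bound in (C) can be dropped. They also gave an example with $\lambda_c=0$ in which $\mu$ is attracted to a stable law of index 1. In the other direction, they proved that $\lambda_c>0$ if $\int_1^\infty t\,e^{\theta\sqrt{\log t}}\mu(dt)<\infty$ for some $\theta>4\sqrt{d\log2}$.

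For regularly varying tails of exponent $\alpha\in(1/2,1)$, Fontes, Gomes and Sanchis [3] proved that survival is possible for every $\lambda>0$ even on sufficiently large finite connected graphs. Their proof uses the strong renewal theorem and does not cover all laws satisfying (A)–(C).

To my knowledge, the argument of [1], with the amendment in [2], is the only previous proof of the full theorem. Its main renewal estimate remains an input to later work such as [4].

### What is new

**Theorem.** *Suppose that $\bar F(t)>0$ for all $t$ and that*
$$\sum_{n\ge0}\frac1{2^n\bar F(2^n)}<\infty.\tag{1}$$
*Then, for every $d\ge1$ and every $\lambda>0$, the infection survives with positive probability. That is, $\lambda_c=0$.*

The lower bound in (C) makes $\bar F$ positive and bounds the $n$th term of (1) by $2^{-\epsilon_3n}$ for large $n$. **The theorem therefore contains [1, Theorem 1].** It also shows that (A) and (B) are unnecessary, and it covers every law with $\bar F(t)\ge(\log t)^{1+\delta}/t$ for some $\delta>0$ and all large $t$.

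The main contribution is the short proof. From [1] we keep the plan of passing the infection along sites with mark-free intervals of doubling length. We replace the renewal estimates of [1, Sections 2 and 3], and the three bad events of its Section 4, by the one lemma below. No result from the papers above is used.

## 2. Proof

Fix $\lambda>0$. We use only the sites $0,1,2,\dots$ of a coordinate half-axis, and only arrows pointing to the right. The pairs $\omega_x=(R_x,N_{x-1,x})$, $x\ge1$, are i.i.d. and independent of $R_0$.

Call a site *$t$-good* if it has no mark in $(t,4t]$. Let $G_t$ be the first $t$-good site among $1,2,\dots$. It is almost surely finite, because $\bar F(4t)>0$.

**Lemma.** *For every $t>0$ there is an event $E_t$, determined by $(\omega_x)_{x\ge1}$, with*
$$P(E_t^c)\le\frac{4}{\lambda\,t\,\bar F(4t)}$$
*and with the following property. If $E_t$ occurs and site $0$ has no mark in $[t,2t]$, then there is a path from $(0,t)$ to $(G_t,2t)$.*

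**Proof.** *Step 1: count the obstacles.* Let $p$ be the probability that a site is $t$-good. Let $S_0=0$ and $S_n=T_1+\dots+T_n$ be the renewal times of one site, and put
$$U=\sum_{n\ge0}P(S_n\le t)\ge1 .$$
The events $\{S_n\le t,\ T_{n+1}>4t\}$, $n\ge0$, are disjoint, and each makes the site $t$-good. Hence
$$p\ge U\bar F(4t),\tag{2}$$
and in particular $U<\infty$.

The *obstacles* at $x$ are its marks in $(t,2t]$ together with the deadline $2t$:
$$O_x=\big(R_x\cap(t,2t]\big)\cup\{2t\}.$$
Restarting the renewal process at its first mark after $t$ shows that the expected number of marks in $(t,2t]$ is at most $U$. Hence
$$\mathbb E|O_x|\le U+1\le2U.\tag{3}$$

*Step 2: average over the departure time.* For $s\in(t,2t)$, start a walker at $(0,s)$ that ignores all marks and always takes the next arrow to the right. That is, set $\sigma_0=s$, and let $\sigma_x$ be the first point of $N_{x-1,x}$ after $\sigma_{x-1}$. Each jump uses a new Poisson process. So $(\sigma_x)_{x\ge0}$ has the law of $(s+\Gamma_x)_{x\ge0}$, where $\Gamma_0=0$ and $\Gamma$ has i.i.d. exponential increments of mean $1/\lambda$. Define
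$$B_s=\big\{O_x\cap[\sigma_{x-1},\sigma_{x+1}]\ne\emptyset\ \text{ for some }1\le x\le G_t\big\}.$$

The event $\{G_t\ge x\}$ depends only on $R_1,\dots,R_{x-1}$, the set $O_x$ only on $R_x$, and the walker only on the arrows. These three are therefore independent. Taking $\Gamma$ independent of $O_1$, a union bound gives
$$P(B_s)\le f(s):=\sum_{x\ge1}(1-p)^{x-1}\;\mathbb E\sum_{r\in O_1}\mathbf 1\{r-\Gamma_{x+1}\le s\le r-\Gamma_{x-1}\}.$$
The integral of each indicator with respect to $s$ is at most $\Gamma_{x+1}-\Gamma_{x-1}$, which has mean $2/\lambda$. By Tonelli's theorem, (2) and (3),
$$\frac1t\int_t^{2t}f(s)\,ds\ \le\ \frac{2}{\lambda t}\cdot\frac{\mathbb E|O_1|}{p}\ \le\ \frac2{\lambda t}\cdot\frac{2U}{U\bar F(4t)}\ =\ \frac4{\lambda\,t\,\bar F(4t)}.\tag{4}$$
Fix a deterministic $s\in(t,2t)$ at which $f$ is at most its average, and set $E_t=B_s^c$.

*Step 3: read off the path.* Suppose that $E_t$ occurs and that site $0$ has no mark in $[t,2t]$. The intervals $[\sigma_{x-1},\sigma_{x+1}]$, $1\le x\le G_t$, have union $[s,\sigma_{G_t+1}]$, and none contains $2t$. So they all lie in $(t,2t)$, where $O_x$ coincides with $R_x$. Consequently $R_x\cap[\sigma_x,\sigma_{x+1}]=\emptyset$ for $1\le x<G_t$.

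Also, site $0$ has no mark in $[t,\sigma_1]$, and the good site $G_t$ has none in $[\sigma_{G_t},2t]$. The jumps at times $\sigma_1,\dots,\sigma_{G_t}$ therefore form a path from $(0,t)$ to $(G_t,2t)$. ∎

**Proof of the theorem.** By (1), we can choose $m$ so large that
$$\eta:=\sum_{n\ge m}\frac4{\lambda\,2^n\bar F(2^{n+2})}<1.$$
Set $X_m=0$, and for $n\ge m$ let $X_{n+1}$ be the first $2^n$-good site strictly to the right of $X_n$.

The event $\{X_n=x\}$ depends only on $\omega_1,\dots,\omega_x$. Hence the shifted sequence $(\omega_{X_n+j})_{j\ge1}$ has the same law as $(\omega_j)_{j\ge1}$. Let $A_n$ be the event that $E_{2^n}$ holds for this shifted sequence. By the lemma and a union bound, $A=\bigcap_{n\ge m}A_n$ has probability at least $1-\eta$. It is independent of $R_0$.

Suppose that $A$ occurs and that site $0$ has no mark in $[0,2^{m+1}]$. Then there is a path from $(0,0)$ to $(X_m,2^m)$. For every $n\ge m$, the site $X_n$ has no mark in $[2^n,2^{n+1}]$; for $n>m$ this is because it is $2^{n-1}$-good. The lemma thus gives a path from $(X_n,2^n)$ to $(X_{n+1},2^{n+1})$. Concatenating these paths, we obtain
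$$P(\text{survival})\ge\bar F(2^{m+1})\,(1-\eta)>0.\qquad∎$$

## 3. Comparison with the original proof

Two observations account for the saving.

**The renewal function cancels.** In [1, Lemma 2], conditions (A) and (B) are used to bound $p$ away from zero. In [1, Lemma 3], condition (C) is used to bound the number of marks. In (4), only the ratio $\mathbb E|O_1|/p$ matters, and $U$ drops out of it. More renewals create more obstacles, but they also create proportionally more chances to start a long gap. So we need neither a uniform lower bound on $p$ nor a growth estimate for $U$. Inequalities (2) and (3) themselves are standard in renewal theory; for background see [5, Chapter XI].

**One departure time is enough.** The proof in [1] crosses during a prescribed time window. It first uses averaging to find *some* window that is likely to be free of marks [1, Corollary 4]. It then transfers this estimate to *every* distant window, by a coupling of random walks analysed through a Brownian embedding [1, Lemma 5 and Propositions 6 and 7]. Our Step 2 is related to that averaging argument. However, the infection can wait at a good site and leave at a time of our choosing, so the transfer is unnecessary. Treating the deadline as one more obstacle also removes the need for separate estimates on the distance travelled and on the travel time.

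As in [1], the proof uses only one ray and one direction of infection. It therefore applies to the one-sided process, and to any graph with an infinite self-avoiding path starting at the initially infected site. We do not claim that (1) is necessary for $\lambda_c=0$.
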